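\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\act}{\mathfrak{a}}

\begin{document}
\title[Boundary depth and periodic points of symplectic isotopies]{Boundary depth and a Hofer--Zehnder dichotomy for symplectic isotopies of symplectically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^{2n},\omega)$ be a closed symplectically hyperbolic manifold. We prove that a strongly nondegenerate symplectic isotopy of $M$ with rational flux has either infinitely many contractible periodic points or exactly $(-1)^n\chi(M)$ of them, all fixed. Thus one fixed point beyond those required by the Lefschetz formula forces infinitely many periodic points. This is a higher-dimensional counterpart of a theorem of Le Calvez for surfaces. The proof bounds the boundary depth of the cone of a continuation map that changes the flux, and then follows the barcode of this cone under repeated doubling of the period.
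\end{abstract}
\maketitle

\section{Introduction}

The boundary depth, introduced by Usher in \cite{U}, measures the longest finite bar in the barcode of a filtered Floer complex. Upper bounds for it produce periodic orbits. They do so in \cite{U} for certain Hamiltonians with displaceable support. They do so again in Shelukhin's work \cite{Sh} on the Hofer--Zehnder conjecture, which predicts that a Hamiltonian diffeomorphism with more fixed points than topology requires has infinitely many periodic points. See \cite{BSWX} for recent progress in the Hamiltonian case.

Much less is known for symplectic isotopies that are not Hamiltonian. On a surface of genus $g\geq 2$, an area-preserving diffeomorphism isotopic to the identity with more than $2g-2$ fixed points has infinitely many periodic points; this is due to Le Calvez \cite{LC}, and a Floer-theoretic treatment appears in \cite{ABF1}. In higher dimensions the Hamiltonian arguments meet two obstacles. Floer--Novikov homology has no fundamental class. Moreover, different iterates have different fluxes, so Hofer's metric does not compare their Floer complexes. We overcome these obstacles for a class of manifolds that exists in every dimension.

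A closed connected symplectic manifold $(M,\omega)$ is \emph{symplectically hyperbolic} if the lift of $\omega$ to the universal cover has a bounded primitive \cite{Gr}, \cite{P}. This holds for every symplectic form on a negatively curved manifold, and more generally when $\pi_1(M)$ is word-hyperbolic and $\omega$ vanishes on $\pi_2(M)$. It also holds for compact quotients of Hermitian symmetric spaces of noncompact type, and it passes to products and to closed symplectic submanifolds.

Let $\{\psi_t\}_{0\le t\le 1}$ be a symplectic isotopy from the identity to $\psi$, extended by $\psi_{t+1}=\psi_t\circ\psi$. Its flux $\theta\in H^1(M;\R)$ is called \emph{rational} if the periods of $\theta$ form a discrete subgroup of $\R$. A \emph{contractible periodic point} is a point $x$ such that, for some integer $k\geq1$, the path $\{\psi_t(x)\}_{0\le t\le k}$ is a contractible loop. The isotopy is \emph{strongly nondegenerate} if $1$ is not an eigenvalue of $d\psi^k_x$ whenever $x$ is a contractible periodic point and $\psi^k(x)=x$.

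\begin{theorem}\label{maincopy}
Let $(M^{2n},\omega)$ be symplectically hyperbolic, and let $\{\psi_t\}$ be a strongly nondegenerate symplectic isotopy with rational flux. Suppose that the set $P$ of contractible periodic points is finite. Then:
\begin{itemize}
\item[(i)] $\#P=(-1)^n\chi(M)$;
\item[(ii)] every point of $P$ is a fixed point of $\psi$ with Lefschetz index $(-1)^n$;
\item[(iii)] for some $k_0\geq1$, every eigenvalue of modulus one of $d\psi^{k_0}_x$, $x\in P$, has Krein signature zero.
\end{itemize}
\end{theorem}

This is proven in Section \ref{inf}. No assumption is made on $c_1(M)$. The Krein signature is recalled in Section \ref{bkgd}.

The finite alternative occurs in every dimension. On a Riemann surface of genus $g\ge2$, take a harmonic $1$-form $\eta$ with rational periods and nondegenerate zeros. The closed form $*\eta$ has a fixed sign on the symplectic vector field dual to $\eta$, away from the zeros. Hence the only contractible periodic points of the flow are its $2g-2$ saddles. Products of such flows give examples for all $n$. Some hypothesis on $M$ is needed, since the product of one of these flows with an irrational rotation of $S^2$ violates (i), (ii) and (iii).

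\subsection{Criteria for infinitely many periodic points}

\begin{cor}\label{criteria}
Let $(M^{2n},\omega)$ be symplectically hyperbolic, and let $\{\psi_t\}$ be strongly nondegenerate with rational flux $\theta$. Each of the following implies that there are infinitely many contractible periodic points.
\begin{itemize}
\item[(a)] There are more than $|\chi(M)|$ contractible periodic points, or one of them is not fixed.
\item[(b)] $(-1)^n\chi(M)<0$.
\item[(c)] At some contractible fixed point, $d\psi$ has eigenvalues of modulus one, all of them are simple, and no ratio of two distinct ones is a root of unity.
\item[(d)] $c_1(M)$ vanishes on $\pi_2(M)$, and the rational Novikov homology of $\theta$ is nonzero in some degree other than $n$.
\end{itemize}
\end{cor}

The closest earlier work is by Atallah, Bator\'eo and Ferreira \cite{ABF2}. For nondegenerate isotopies of manifolds with $c_1|_{\pi_2}=0$, they obtain periodic points of all large prime periods when the Novikov homology is nonzero in degree $0$, $1$, $2n-1$ or $2n$. They also prove a statement of Hofer--Zehnder type on the four-torus. Their results allow arbitrary flux and do not need hyperbolicity. Under our hypotheses, (d) reaches every degree except the middle one, and the examples above show that the middle degree must be excluded. Criterion (a) needs no assumption on Novikov homology at all.

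\subsection{Boundary depth and a change of flux}

Our substitute for the Hofer continuity of \cite[Theorem 1.1(ii)]{U} is the following estimate. Here $\beta(\psi^k)$ is the boundary depth, over $\F$, of the Floer--Novikov complex of the $k$th iterate.

\begin{prop}\label{depthcopy}
For $M$ and $\{\psi_t\}$ as in Corollary \ref{criteria}, there is a constant $c$ such that
\[ \left|\frac{\beta(\psi^k)}{k}-\frac{\beta(\psi^{k'})}{k'}\right|\le 2c\qquad\text{whenever }k\le k'\le 2k.\]
\end{prop}

This is part of Proposition \ref{depth}, which also bounds the boundary depth of the cone of the comparison map. We study that cone for the pairs $(2^jk,2^jk')$ as $j$ grows. If $P$ is finite, then the rescaled bar lengths range over a finite set, and Seidel's equivariant product \cite{Se} shows that their partial sums cannot decrease. So the barcode is constant over long stretches of $j$. On such a stretch the two endpoints of each bar stay the same, and the difference of their Krein indices is pinned down. We choose $k$ so that the Krein indices of $\psi^{2^jk}$ keep changing sign, and $k'$ so that those of $\psi^{2^jk'}$ do not. This is contradictory unless all Krein indices vanish.

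The monotonicity of bar lengths is a form of Shelukhin's Smith inequality \cite{Sh}, which builds on \cite{Se} and \cite{SZ}. Following individual arrows of the differential under doubling is an idea of \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. What we add is to apply these ideas to the cone between two different sequences of iterates, and to exploit the case of equality.

We do not settle the Hofer--Zehnder problem on general closed symplectic manifolds. Hyperbolicity is what bounds the bar lengths, and rationality of the flux is what makes them discrete. We do not know how to remove either assumption, or that of strong nondegeneracy.

Section \ref{bkgd} sets up the Floer complexes. Section \ref{flux} proves the energy estimate and the bound on boundary depth. Section \ref{doubling} determines the effect of doubling on the barcode of the cone. Section \ref{inf} proves Theorem \ref{maincopy} and Corollary \ref{criteria}.

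\section{Background from Floer homology}\label{bkgd}

Throughout, $M$ is symplectically hyperbolic and the flux is rational. After rescaling $\omega$, the flux has integer periods. After a homotopy with fixed endpoints, the isotopy is generated by the vector field $X_t$ with
\[\iota_{X_t}\omega=\eta+dH_t,\]
where $\eta$ is a closed form with integer periods and $H$ is $1$-periodic in $t$ \cite[Lemma 2.1]{LO1}.

Fix a compatible almost complex structure $J_0$ and its metric. All almost complex structures below are taken in a fixed contractible $C^0$-neighborhood of $J_0$ on which $|v|\le 2|v|_J$. On the universal cover $\tilde M$ write
\[\eta=df,\qquad \omega=d\lambda,\qquad |\lambda|\le A.\]
Deck transformations change $f$ by integers. Since $\omega$ vanishes on $\pi_2(M)$, there are no nonconstant holomorphic spheres.

Let $\Lambda_0$ be the ring of series $\sum c_iT^{\alpha_i}$ with $c_i\in\F$ and $0\le\alpha_i\to\infty$, and let $\Lambda_+$ be its maximal ideal. The symbol $\equiv$ denotes equality modulo positive powers of $T$.

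\subsection{Normalized action}
We use Floer data consisting of a function $\rho\colon\R\to[1,\infty)$ and functions $G_{s,t}$ on $M$. These are $1$-periodic in $t$, and independent of $s$ near $s=\pm\infty$. Define $X_{s,t}$ by $\iota_{X_{s,t}}\omega=\rho(s)(\eta+dG_{s,t})$, and consider
\begin{equation}\label{floer}
\partial_su+J(\partial_tu-X_{s,t})=0.
\end{equation}
The domain is either a cylinder $\R\times\R/m\Z$, with $m$ a positive integer, or a \emph{pair of pants}. The latter is the double cover of this cylinder branched over $(0,0)$, whose slices $\{s=\mathrm{const}\}$ consist of two circles for $s<0$ and one circle for $s>0$. On it, (\ref{floer}) means $(du-X_{s,t}\otimes dt)^{0,1}=0$. Inputs are at $s=-\infty$. All asymptotic orbits will be contractible, so $u$ lifts to $\tilde u$ in $\tilde M$.

For a map $z$ from a slice of total length $\ell$ to $\tilde M$, put
\[\act_s(z)=-\frac1\ell\left(\frac1{\rho(s)}\int z^*\lambda+\int (f+G_{s,t})(z)\,dt\right).\]
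This is the usual action divided by $\ell\rho(s)$. The point of the normalization is that a deck transformation changes $\act_s$ by an integer \emph{independent of $s$}. Hence the \emph{weight}
\[w(u)=\lim_{s\to-\infty}\act_s(\tilde u_s)-\lim_{s\to+\infty}\act_s(\tilde u_s)\]
does not depend on the lift. Weights add under gluing, except that a cylinder glued to one input of a pair of pants contributes half of its weight. We write $E(u)=\iint|\partial_su|_J^2\,ds\,dt$.

\subsection{The complexes}
Take $\rho=k$, a positive integer, and $G_{s,t}=H_{kt}$. The contractible $m$-periodic orbits then correspond to the contractible fixed points of $\psi^{mk}$. Assume that these are nondegenerate. Let $C_m(H,k)$ be the free $\Lambda_0$-module that they generate, graded mod $2$ by the Lefschetz index. For regular $J$, the differential $d$ counts the nonconstant solutions of (\ref{floer}) that are isolated up to translation, each with coefficient $T^{w(u)}$.

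Here $w(u)=E(u)/mk>0$. So this is the Floer--Novikov complex \cite{LO1} of $\psi^{mk}$ with all energies divided by $mk$, and $d\equiv0$. If $x$ is a contractible fixed point of $\psi$, its normalized action modulo $\Z$ is the same for all $m$ and $k$.

The \emph{boundary depth} of a finitely generated free complex over $\Lambda_0$ is the least $b\geq0$ such that $T^b$ annihilates the torsion of its homology. This agrees with the definition in \cite{U}; see \cite{UZ}. The boundary depth of $C_1(H,k)$ is $\beta(\psi^k)/k$.

\subsection{The Krein index}
Let $B$ be a real symplectic matrix and $\mu$ an eigenvalue of modulus one. The Hermitian form $i\omega(\bar v,v')$ is nondegenerate on the generalized eigenspace of $\mu$. Its signature there is the \emph{Krein signature} $s_\mu$. These eigenspaces are mutually orthogonal, and $s_{\bar\mu}=-s_\mu$. If $\pm1$ are not eigenvalues of $B$, its \emph{Krein index} is
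\[\kappa(B)=\sum_{|\mu|=1,\ \operatorname{Im}\mu>0}s_\mu .\]
The overall sign convention will play no role. If no eigenvalue is a root of unity, then
\begin{equation}\label{krein}
\kappa(B^K)=\sum_{|\mu|=1,\ \operatorname{Im}\mu>0}s_\mu\operatorname{sign}\operatorname{Im}(\mu^K).
\end{equation}

Suppose that $B$ has $e$ pairs of eigenvalues on the unit circle and $r$ real pairs. The other eigenvalues come in quadruples, so $n=e+r$ mod $2$. Also $\kappa(B)=e$ mod $2$, and $\det(I-B^2)$ has sign $(-1)^r$. Therefore
\begin{equation}\label{parity}
\operatorname{sign}\det(I-B^2)=(-1)^{n-\kappa(B)}.
\end{equation}

\section{The boundary depth under a change of flux}\label{flux}

Changing $\rho$ amounts to rescaling $\omega$. Isoperimetric inequalities have been used before to control continuation maps under a change of symplectic form, for instance in \cite{BF}. What matters here is that the error term below does not depend on $m$.

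\begin{lemma}\label{energy}
Suppose that $|X_{s,t}|\le V\rho(s)$. Every finite-energy solution of (\ref{floer}) with contractible asymptotics, on a cylinder or pair of pants with slices of length $\ell$, satisfies
\[ \frac{E(u)}{2\ell\max\rho}\le w(u)+\int_{\R}\left(AV\frac{|\rho'|}{\rho}+2A^2\frac{(\rho')^2}{\rho^3}+\max|\partial_sG|\right)ds .\]
\end{lemma}

\begin{proof}
Put $e(s)=\ell^{-1}\int|\partial_su|_J^2\,dt$. The function $s\mapsto\act_s(\tilde u_s)$ is continuous, including across the slice through the branch point. Away from that slice,
\[\frac{d}{ds}\act_s(\tilde u_s)=-\frac{e}{\rho}+\frac{\rho'}{\ell\rho^2}\int\tilde u_s^*\lambda-\frac1\ell\int(\partial_sG)(u)\,dt .\]
Since $|\partial_tu-X_{s,t}|_J=|\partial_su|_J$, the length of $u_s$ is at most $\ell V\rho+2\ell\sqrt e$. So the absolute value of the middle term is at most
\[AV\frac{|\rho'|}{\rho}+\frac{2A|\rho'|\sqrt e}{\rho^2}\le AV\frac{|\rho'|}{\rho}+2A^2\frac{(\rho')^2}{\rho^3}+\frac{e}{2\rho}.\]
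Integrating over $s$ proves the lemma.
\end{proof}

Let $H^-$ and $H^+$ be $1$-periodic functions within $C^1$-distance $1$ of $H$, and let $\psi_\pm$ be the time-one maps generated by $\eta+dH^\pm_t$. Choose constants $V$ and $W$, depending only on $\eta$ and $H$, that bound respectively the vector fields of all such isotopies and the functions $|H^\pm|$. Set
\[c_0=AV+4A^2+2W,\qquad c=c_0+1.\]

Let $k\le k'\le 2k$. Fix a monotone cutoff function $\varphi$ going from $0$ to $1$ with $\varphi'\le2$, and use the data
\begin{equation}\label{data}
\rho=(1-\varphi(s))k+\varphi(s)k',\qquad G_{s,t}=(1-\varphi(s))H^-_{kt}+\varphi(s)H^+_{k't}.
\end{equation}
We have $\rho\ge k$, $|\rho'|\le2k$ and $\int|\rho'|\le k$. Hence the integral in Lemma \ref{energy} is at most $c_0$.

Write $C^-_m=C_m(H^-,k)$ and $C^+_m=C_m(H^+,k')$, assuming the required nondegeneracy. By Lemma \ref{energy}, solutions for the data (\ref{data}) have weight at least $-c_0$, and a bound on the weight gives a bound on the energy. Gromov--Floer compactness therefore applies. Counting isolated cylinders with coefficient $T^{w(u)+c}$ defines a chain map
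\[\Phi_m\colon C^-_m\to C^+_m,\qquad \Phi_m\equiv0.\]
Let $Z_m=C_m^-\oplus C_m^+$ be its cone, with differential $\partial(a,b)=(da,\Phi_ma+db)$.

\begin{prop}\label{depth}
The homology of $Z_m$ is annihilated by $T^{4c}$, and the boundary depths of $C_m^-$ and $C_m^+$ differ by at most $2c$. The constant $c$ is independent of $k$, $k'$, $m$ and $H^\pm$.
\end{prop}

\begin{proof}
We follow \cite[Sections 2 and 3]{U} in keeping track of the chain homotopies. Reversing the data (\ref{data}) gives a chain map $\Psi\colon C^+_m\to C_m^-$, normalized in the same way. Glue the two sets of data in either order, and deform the result linearly to the $s$-independent data at its ends. Throughout this deformation, the integral in Lemma \ref{energy} is at most $2c_0$. Counting the parametrized solutions with coefficient $T^{w(u)+2c}$ thus gives homotopies defined over $\Lambda_0$:
\[\Psi\Phi_m\simeq T^{2c}\,\mathrm{id},\qquad \Phi_m\Psi\simeq T^{2c}\,\mathrm{id}.\]
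So $T^{2c}$ annihilates the kernel and the cokernel of $\Phi_m$ on homology. The long exact sequence of the cone gives the first claim.

If $T^b$ annihilates the torsion of $H(C_m^+)$ and $\xi\in H(C_m^-)$ is torsion, then $T^{b+2c}\xi=\Psi(T^b\Phi_m\xi)=0$. The same argument applies with the roles exchanged, which proves the second claim.
\end{proof}

The case $m=1$, $H^\pm=H$ is Proposition \ref{depthcopy}.

\section{Doubling the period}\label{doubling}

\subsection{A normal form}
The next lemma is a version of the singular value decomposition of \cite{UZ}, in which the length of a bar determines its two endpoints.

\begin{definition}\label{generic}
Let $Y$ be a finite set graded mod $2$, with a function $a\colon Y\to\R$ such that $1$ and the numbers $a(y)$ are linearly independent over $\mathbb Q$. An odd differential $\partial$ on $\Lambda_0^Y$ is \emph{generic} if its matrix entries satisfy
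\[\langle\partial x,y\rangle\in\Lambda_+\cap T^{a(x)-a(y)}\F((T))\qquad(x,y\in Y).\]
\end{definition}

\begin{lemma}\label{normal}
Let $\partial$ be generic, with homology annihilated by $T^{4c}$. Then there are an enumeration $x_1,y_1,\dots,x_N,y_N$ of $Y$, a basis $e_1,g_1,\dots,e_N,g_N$ of $\Lambda_0^Y$, and numbers $0<b_1<\dots<b_N\le4c$ such that
\[\partial e_i=T^{b_i}g_i,\qquad e_i\equiv x_i,\qquad g_i\equiv y_i,\qquad b_i\in a(x_i)-a(y_i)+\Z.\]
The number $b_i$ determines the pair $(x_i,y_i)$. The sum $\sigma_l=b_1+\dots+b_l$ is the least valuation of an $l\times l$ minor of $\partial$.
\end{lemma}

\begin{proof}
If $Y\neq\varnothing$ then $\partial\neq0$. Choose an entry $\langle\partial x,y\rangle=T^b\upsilon$ of least valuation $b$, where $\upsilon\in\F[[T]]$ is a unit. Since $\partial$ is odd, $x\ne y$. Put $e=\upsilon^{-1}x$ and $g=T^{-b}\partial e$. Then $\langle g,y\rangle=1$. For $z\neq y$, the exponents occurring in $\langle g,z\rangle$ are nonnegative and lie in $a(y)-a(z)+\Z$, so they are positive. Thus $e\equiv x$ and $g\equiv y$.

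The formula
\[\pi(v)=\langle v,y\rangle g+T^{-b}\langle\partial v,y\rangle e\]
defines a chain map that projects onto the span of $e$ and $g$. Its kernel has basis $z'=z+\pi(z)$, for $z\in Y\setminus\{x,y\}$. Here $\pi(z)$ is a multiple of $e$ whose exponents are nonnegative and lie in $a(z)-a(x)+\Z$. Hence $z'\equiv z$. In this basis the differential on $\ker\pi$ has entries
\[\langle\partial z_1,z_2\rangle+\langle\partial z_1,y\rangle\langle g,z_2\rangle .\]
It is therefore generic, and all its entries have valuation at least $b$.

Induction gives the basis, with $b_1\le\dots\le b_N$. The homology is $\bigoplus\Lambda_0/T^{b_i}$, so $b_N\le 4c$. By linear independence, the class of $b_i$ modulo $\Z$ determines $(x_i,y_i)$. In particular the $b_i$ are distinct. The last assertion holds because the ideal generated by the $l\times l$ minors does not depend on the basis.
\end{proof}

For the rest of this section, fix $k,k',m,H^\pm$ as in Section \ref{flux}, and assume the following.
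\begin{itemize}
\item[(A1)] The contractible fixed points of $\psi_-$ form a finite set $P^-$, which is also the set of contractible fixed points of $\psi_-^{2mk}$. They are nondegenerate for this iterate. The same holds for $\psi_+$, $\psi_+^{2mk'}$ and a set $P^+$.
\item[(A2)] On $Y=P^-\sqcup P^+$, let $a$ be the normalized action of a chosen lift on $P^-$, and that action minus $c$ on $P^+$. Then $1$ and the numbers $a(y)$ are linearly independent over $\mathbb Q$.
\end{itemize}
Then $Z_m$ and $Z_{2m}$ are both generic, with the same $Y$ and the same $a$. By Proposition \ref{depth}, Lemma \ref{normal} applies to both.

\subsection{The equivariant product}
Let $\mathcal R^+\subset\mathcal R$ be the rings defined like $\Lambda_0$, but with coefficients in $\F[[h]]$ and $\F((h))$ respectively. A bar over a complex or a map means that $T$ has been replaced by $T^{1/2}$ in its matrix. Equip $\bar C^\pm_m\otimes\bar C^\pm_m\otimes\mathcal R^+$, where the tensor products are over $\Lambda_0$, with the differential
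\[D=d\otimes1+1\otimes d+h(1+\tau).\]
Here $\tau$ exchanges the two factors.

We use the following construction and computation of Seidel \cite[Sections 4--6]{Se}. Let $\phi$ be an exact symplectomorphism with $\phi^2$ nondegenerate. There is a deformation $d_{eq}=d+O(h)$ of the Floer differential of $\phi^2$, and there is a chain map
\[\wp\colon\big((CF(\phi)\otimes CF(\phi))[[h]],D\big)\to\big(CF(\phi^2)[[h]],d_{eq}\big).\]
Both respect the action filtration. The zero-energy part of $\wp(x\otimes x)$ is a local contribution, equal to $h^{n-\kappa(d\phi_x)}x$. Versions with Novikov coefficients are used in \cite{Sh} and \cite{CGG}. We need the following form of this construction, which includes the continuation map.

\begin{prop}\label{package}
There are differentials $d_{eq}$ on $C^\pm_{2m}\otimes\mathcal R^+$, a chain map $\Phi_{eq}$ between these complexes, chain maps
\[\wp^\pm\colon\bar C^\pm_m\otimes\bar C^\pm_m\otimes\mathcal R^+\to C^\pm_{2m}\otimes\mathcal R^+,\]
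and a map $\mathcal K\colon\bar C^-_m\otimes\bar C^-_m\otimes\mathcal R^+\to C^+_{2m}\otimes\mathcal R^+$, such that:
\begin{itemize}
\item[(i)] at $h=0$, the maps $d_{eq}$ and $\Phi_{eq}$ reduce to $d$ and $\Phi_{2m}$;
\item[(ii)] $\wp^\pm(x\otimes x)\equiv h^{n-\kappa(x)}x$, where $\kappa(x)$ is the Krein index of $(d\psi_-^{mk})_x$ for $x\in P^-$, and of $(d\psi_+^{mk'})_x$ for $x\in P^+$;
\item[(iii)] $\Phi_{eq}\wp^-+\wp^+(\bar\Phi_m\otimes\bar\Phi_m)=d_{eq}\mathcal K+\mathcal KD$, and $\mathcal K\equiv0$.
\end{itemize}
\end{prop}

\begin{proof}
Seidel's moduli spaces consist of pairs $(\gamma,u)$. Here $\gamma$ is a gradient trajectory of an antipodally invariant Morse function on $S^\infty$, and the index difference of its ends gives the power of $h$. The map $u$ solves Floer's equation for almost complex structures that depend equivariantly on $\gamma$. The involution acts on $\R\times\R/2m\Z$ by $t\mapsto t+m$, and on the pair of pants by the covering transformation. Our vector fields $X_{s,t}$ are invariant under both.

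Exactness enters the construction of these spaces only to exclude bubbles and to bound energy. In our setting there are no holomorphic spheres, and Lemma \ref{energy} bounds the energy in terms of the weight, uniformly in $\gamma$. Breaking occurs only along contractible orbits, which are nondegenerate by (A1). So for each power of $h$ and each bound on the weight, the compactness and gluing arguments are unchanged. The possible weights lie in finitely many cosets of $\frac12\Z$ and are bounded below, so the counts give convergent series.

Define $d_{eq}$ and $\wp^\pm$ by Seidel's counts for the $s$-independent data at the two ends of (\ref{data}), with coefficient $T^{w(u)}$. A cylinder breaking off at an input contributes half its weight, which accounts for the bars. For these data the weight is a positive multiple of the energy. The small inhomogeneous perturbations needed for transversality change this by an error that we take smaller than the absolute value of every nonzero possible weight. Hence all weights are nonnegative, and solutions of weight zero have arbitrarily small energy. Such solutions stay near a single orbit, and their count is Seidel's local contribution. This proves (ii).

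Define $\Phi_{eq}$ by counting pairs $(\gamma,u)$ on $\R\times\R/2m\Z$ for the data (\ref{data}), with no quotient by translation and with coefficient $T^{w(u)+c}$. The terms of order $h^0$ in $d_{eq}$ and $\Phi_{eq}$ come from constant $\gamma$. For these we use the almost complex structures defining $d$ and $\Phi_{2m}$, which gives (i).

Define $\mathcal K$ by counting triples $(s_0,\gamma,u)$ with coefficient $T^{w(u)+c}$. Here $s_0\in\R$, and $u$ is a solution on the pair of pants for the data (\ref{data}) translated by $s_0$. As $s_0\to+\infty$, the region where the data vary moves out along the output, and the limiting configurations give $\Phi_{eq}\wp^-$. As $s_0\to-\infty$, it moves out along both inputs. There we use on each input the almost complex structure defining $\Phi_m$, independently of $\gamma$, and the limiting configurations give $\wp^+(\bar\Phi_m\otimes\bar\Phi_m)$. The other ends of the one-dimensional moduli spaces are those that occur in the proof that $\wp$ is a chain map, and they give $d_{eq}\mathcal K+\mathcal KD$.

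Finally, Lemma \ref{energy} gives $w(u)+c\ge1$ for all solutions defining $\Phi_{eq}$ and $\mathcal K$, whatever the value of $s_0$. This quantity stays positive after small perturbations. So both maps are defined over $\mathcal R^+$, and $\mathcal K\equiv0$.
\end{proof}

\subsection{The barcode of the cone}
Define $\nu_m\colon Y\to\Z$ by
\[\nu_m(x)=\begin{cases}n-\kappa\big((d\psi_-^{mk})_x\big),&x\in P^-,\\ n+1-\kappa\big((d\psi_+^{mk'})_x\big),&x\in P^+.\end{cases}\]

\begin{prop}\label{smith}
For every $l$ we have $\sigma_l(Z_{2m})\ge\sigma_l(Z_m)$. If equality holds for all $l$, then each pair $(x_i,y_i)$ in the normal form of $Z_m$ satisfies
\[\nu_m(y_i)=\nu_m(x_i)+1.\]
\end{prop}

\begin{proof}
Extend scalars to $\mathcal R$. Let $(Z^{\otimes},\mathcal D)$ be the cone of $\bar\Phi_m\otimes\bar\Phi_m$, and let $(Z_{eq},\partial_{eq})$ be the cone of $\Phi_{eq}$. By Proposition \ref{package}(iii),
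\[\mathcal P(v,v')=(\wp^-v,\ \mathcal Kv+\wp^+v')\]
is a chain map $Z^\otimes\to Z_{eq}$.

For $(p,q)\in\bar Z_m$, write $\alpha=\bar\Phi_mp$, and define elements of $Z^\otimes$ by
\begin{align*}
Q(p,q)&=\big(p\otimes p+h^{-1}dp\otimes p,\ \ h\,q\otimes q+dq\otimes q+h^{-1}\alpha\otimes dq\big),\\
Q_0(p,q)&=\big(p\otimes p,\ \ h\,q\otimes q+dq\otimes q\big).
\end{align*}
We claim that
\begin{equation}\label{Q}
\mathcal DQ(p,q)=h^{-1}Q_0(\partial(p,q)).
\end{equation}
Indeed, in characteristic two,
\begin{align*}
D(p\otimes p+h^{-1}dp\otimes p)&=h^{-1}dp\otimes dp,\\
D(h\,q\otimes q+dq\otimes q)&=dq\otimes dq,\\
D(h^{-1}\alpha\otimes dq)&=h^{-1}d\alpha\otimes dq+\alpha\otimes dq+dq\otimes\alpha.
\end{align*}
The first line gives the first component of (\ref{Q}). The second component of $\mathcal DQ$ is the sum of the last two lines and $\alpha\otimes\alpha+h^{-1}d\alpha\otimes\alpha$. With $q'=\alpha+dq$, this sum is $q'\otimes q'+h^{-1}dq'\otimes q'$, as required.

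Take the basis $e_i,g_i$ of $Z_m$ from Lemma \ref{normal}, so that $\partial\bar e_i=T^{b_i/2}\bar g_i$ in $\bar Z_m$. Put
\[E_i=\mathcal PQ(\bar e_i),\qquad G_i=\mathcal PQ_0(\bar g_i).\]
Since $Q_0$ is homogeneous of degree two, (\ref{Q}) gives
\[\partial_{eq}E_i=h^{-1}T^{b_i}G_i,\qquad\text{and hence}\qquad\partial_{eq}G_i=0.\]
The maps $d$, $\Phi_m$ and $\mathcal K$ all vanish modulo positive powers of $T$. So Proposition \ref{package}(ii) gives
\[E_i\equiv h^{\nu_m(x_i)}x_i,\qquad G_i\equiv h^{\nu_m(y_i)}y_i.\]
In particular the $E_i$ and $G_i$ form an $\mathcal R$-basis of $Z_{eq}$.

Now consider the $l$th exterior power of $\partial_{eq}$, and write $\sigma_l=\sigma_l(Z_m)$. This exterior power is divisible by $T^{\sigma_l}$. Because the $b_i$ are strictly increasing, its coefficient of $T^{\sigma_l}$ has exactly one nonzero entry in the basis coming from $Y$, namely
\[x_1\wedge\dots\wedge x_l\longmapsto h^{\epsilon_l}\,y_1\wedge\dots\wedge y_l,\qquad \epsilon_l=\sum_{i\le l}\big(\nu_m(y_i)-\nu_m(x_i)-1\big).\]

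In the basis $Y$, the matrix of $\partial_{eq}$ has entries in $\mathcal R^+$, so $\epsilon_l\ge0$. At $h=0$ this matrix becomes the differential of $Z_{2m}$. Hence all $l\times l$ minors of the latter have valuation at least $\sigma_l$, and this value is attained exactly when $\epsilon_l=0$. If it is attained for every $l$, then every summand of $\epsilon_l$ vanishes.
\end{proof}

\section{Infinitely many periodic points}\label{inf}

Assume the hypotheses of Theorem \ref{maincopy}. Choose $k_0$ so that every point of $P$ is a contractible fixed point of $\psi^{k_0}$. The eigenvalues of modulus one of the maps $d\psi^{k_0}_x$, $x\in P$, generate a finitely generated subgroup $\Gamma$ of the circle. After replacing $k_0$ by a multiple, $\Gamma$ is torsion-free.

\begin{prop}\label{vanish}
For all $x\in P$ and $K\geq1$ we have $\kappa(d\psi_x^{k_0K})=0$.
\end{prop}

\begin{proof}
Replace the isotopy by its $k_0$th iterate. Then $P$ is the set of contractible fixed points of every iterate of $\psi$. Put $N=\#P$, let $c$ be the constant of Section \ref{flux}, and set
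\[L=\left\lceil4N^2(4c+1)\right\rceil^N.\]

\emph{Step 1: the choice of $k$ and $k'$.}
List the eigenvalues of modulus one at all points of $P$ as the coordinates of a point $\xi$ in a product of circles. Let $\T$ be the closure of the group generated by $\xi$. Its character group is $\Gamma$, so $\T$ is a connected torus. By strong nondegeneracy, each coordinate is a nontrivial character. So the set $\T^\circ$ on which no coordinate equals $\pm1$ is open and dense, and it contains $\xi^K$ for all $K\geq 1$.

By (\ref{krein}), there are locally constant functions $\kappa_x\colon\T^\circ\to\Z$ with
\[\kappa(d\psi_x^K)=\kappa_x(\xi^K),\qquad\kappa_x(\zeta^{-1})=-\kappa_x(\zeta).\]
Suppose, for a contradiction, that $\kappa_{x_*}$ is not identically zero for some $x_*\in P$.

The $q$-torsion of $\T$ meets any given nonempty open set once $q$ is large. Applying this with $q=2^r\pm1$, we find $r\geq 1$ and $\zeta,\zeta'\in\T^\circ$ such that
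\[\zeta^{2^r}=\zeta^{-1},\qquad\kappa_{x_*}(\zeta)\ne0,\qquad(\zeta')^{2^r}=\zeta'.\]
Put $R=2rL$. The integers $k$ for which $\xi^k$ lies in a given nonempty open subset of $\T$ have bounded gaps. So we can choose $k\le k'\le2k$ with $\xi^k$ so close to $\zeta$, and $\xi^{k'}$ so close to $\zeta'$, that
\begin{equation}\label{signs}
\kappa\big(d\psi_x^{2^{ir}k}\big)=(-1)^i\kappa_x(\zeta),\qquad\kappa\big(d\psi_x^{2^{ir}k'}\big)=\kappa_x(\zeta')
\end{equation}
for all $x\in P$ and $0\le ir\le R$.

\emph{Step 2: making the actions generic.}
The graphs in $(\R/\Z)\times M$ of the orbits through the points of $P$ are disjoint. Obtain $H^\pm$ from $H$ by adding small multiples of fixed bump functions, each equal to $1$ near one of these graphs and to $0$ near the others. This leaves the orbits and their linearizations unchanged, and it shifts their actions independently.

If the multiples are small enough, compactness and nondegeneracy show that the contractible fixed point sets of $\psi_-^{2^jk}$ and $\psi_+^{2^jk'}$ are still $P$ for $0\le j\le R$. Choose the multiples so that (A2) holds as well. Then $Z_{2^j}$ is generic for $0\le j\le R$, with a fixed set $Y=P^-\sqcup P^+$ of $2N$ generators and a fixed function $a$. Proposition \ref{smith} applies with $m=2^j$ for $0\le j<R$. Neither $c$ nor $L$ has been affected by these choices.

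\emph{Step 3: the barcode is constant for a long time.}
Each bar length of $Z_{2^j}$ lies in $(0,4c]$ and in one of at most $4N^2$ cosets $a(x)-a(y)+\Z$. So the tuple $(b_1,\dots,b_N)$ takes at most $L$ values as $j$ varies. By Proposition \ref{smith}, every partial sum $\sigma_l$ is nondecreasing in $j$. Hence a value of the tuple, once left, does not recur.

Since $R+1>2rL$, the tuple is constant on some $2r+1$ consecutive values of $j$. Among them are $ir,ir+1,\dots,(i+1)r+1$ for some $i$. By Lemma \ref{normal}, the partition of $Y$ into ordered pairs is the same for all these $j$.

\emph{Step 4: the contradiction.}
Regard $x_*$ as an element of $P^-$, and let $y$ be its partner in this partition. Apply the equality case of Proposition \ref{smith} with $m=2^{ir}$ and with $m=2^{(i+1)r}$. It shows that $\nu_m(x_*)-\nu_m(y)$ takes the same value for both choices of $m$, and that this value is $1$ or $-1$.

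If $y\in P^-$, then by (\ref{signs}) the two values are
\[\pm\big(\kappa_y(\zeta)-\kappa_{x_*}(\zeta)\big),\]
one with each sign. They cannot be equal and nonzero.

If $y\in P^+$, then by (\ref{signs}) the number $\nu_m(y)$ is the same for both choices of $m$. But $\nu_m(x_*)$ changes by $\pm2\kappa_{x_*}(\zeta)\neq0$. This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincopy}]
For any $K\geq1$, the contractible fixed points of $\psi^K$ form the Nielsen class that corresponds, under the isotopy, to the class $M$ of the identity map. By homotopy invariance of the index of a Nielsen class \cite[Chapter I]{J}, their Lefschetz indices add up to $\chi(M)$.

By Proposition \ref{vanish} and (\ref{parity}), every point of $P$ has index $(-1)^n$ as a fixed point of $\psi^{2k_0}$. This proves (i).

The contractible fixed points of $\psi$ itself lie in $P$, and their indices are $\pm1$ and add up to $\chi(M)=(-1)^n\#P$. So they exhaust $P$, and each has index $(-1)^n$. This proves (ii).

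For (iii), fix $x\in P$. The positive powers of $\xi$ are dense in $\T$, so Proposition \ref{vanish} shows that
\[\kappa_x(\zeta)=\sum_{\operatorname{Im}\mu>0}s_\mu\operatorname{sign}\operatorname{Im}\zeta_\mu\]
vanishes on $\T^\circ$. Here $\mu$ runs over the eigenvalues of modulus one of $d\psi_x^{k_0}$, and $\zeta_\mu$ is the corresponding coordinate. Suppose that some $s_\mu$ is nonzero. As $\Gamma$ is free abelian, we can choose such a $\mu$ that is not of the form $(\mu')^j$ with $|j|\ge2$ and $s_{\mu'}\ne0$. The function $\operatorname{sign}\operatorname{Im}z$ on the circle has nonzero first Fourier coefficient. So the character $\zeta_\mu$ has nonzero coefficient in the Fourier series of $\kappa_x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criteria}]
Suppose that $P$ is finite. Conditions (a) and (b) contradict parts (i) and (ii) of Theorem \ref{maincopy}. Under (c), the eigenvalues of modulus one remain simple under iteration. They therefore have Krein signature $\pm1$, contrary to (iii).

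For (d), assume that $c_1$ vanishes on $\pi_2(M)$. Contractible orbits then have integer Conley--Zehnder indices, normalized to lie in $[-n,n]$ for the constant orbits of a small autonomous flow. These satisfy
\[\mathrm{CZ}(x^{2K})-2\,\mathrm{CZ}(x^K)=\pm\kappa(d\psi^K_x);\]
see \cite[Section 6]{Se}. By Proposition \ref{vanish}, $\mathrm{CZ}(x^{2^jk_0})=2^j\,\mathrm{CZ}(x^{k_0})$. For $j\ge1$ all these indices are even, so the rational Floer--Novikov complex of $\psi^{2^jk_0}$ has zero differential.

The rank of its homology in degree $i$ is the Novikov Betti number of $\theta$ in degree $i+n$; see \cite[Theorem 3.1]{LO2}, and \cite[Section 3]{ABF2} for the graded statement. In particular this rank vanishes for $|i|>n$. Letting $j\to\infty$ gives $\mathrm{CZ}(x^{k_0})=0$ for every $x\in P$. So the Novikov homology is concentrated in degree $n$, contrary to (d).
\end{proof}

\end{document}
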